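\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\N}{\nabla}
\newcommand{\gD}{\Delta}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\til}[1]{\widetilde{#1}}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Generalized Ricci solitons and nonsingular flows]{Compactness of generalized Ricci solitons and convergence of nonsingular flows in dimension three}
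\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a complete three-dimensional steady generalized Ricci soliton whose weighted scalar curvature $\gl$ is positive is compact, with diameter at most $\pi\sqrt{28/(3\gl)}$. No assumption is made on symmetry, curvature, torsion or the potential. As an application we show that every nonsingular generalized Ricci flow with $\gl>0$ on a closed three-manifold stays noncollapsed, has bounded diameter, and subconverges smoothly to a soliton on the same manifold.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian metric $g$ and a closed three-form $H$ on a connected manifold $M$, and put $H^2_{ij}=H_{ipq}H_j^{\ pq}$. The \emph{generalized Ricci flow} deforms this pair by
\begin{gather}\label{flow}
\begin{split}
\dt g=&\ -2\Rc+\tfrac12H^2,\\
\dt H=&\ -dd^*H.
\end{split}
\end{gather}
This system originates in the renormalization of sigma models \cite{CFMP}, and its mathematical theory is presented in \cite{GFS}. By a \emph{soliton} we will always mean a steady gradient soliton of (\ref{flow}), that is, a solution $(g,H,f)$ of
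\begin{gather}\label{soliton}
\Rc+\N^2f-\tfrac14H^2=0,\qquad d^*H+i_{\N f}H=0.
\end{gather}
On any soliton the weighted scalar curvature
\begin{gather}\label{lambda}
\gl=R-\tfrac1{12}\brs{H}^2+2\gD f-\brs{\N f}^2
\end{gather}
is constant. For an arbitrary pair $(g,H)$ on a closed manifold, (\ref{lambda}) can be solved for $f$ with exactly one constant $\gl=\gl(g,H)$, and this number is nondecreasing along the flow \cite{OSW}.

The effect of torsion is most visible when $\gl>0$. If $H=0$, this condition forces a finite time singularity on a closed manifold. If $H\neq0$ there are compact solitons with $\gl>0$, such as the round three-sphere and the family on $S^3$ found by Streets \cite{St19}. This leads to the following question, which is the analogue of the one Hamilton answered for normalized Ricci flow in \cite{Ham}. Call a solution of (\ref{flow}) \emph{nonsingular} if it exists on $[0,\infty)$ with uniformly bounded curvature. Does every nonsingular solution with $\gl>0$ on a closed three-manifold approach a soliton on that manifold? Convergence is known in symmetric situations (see \cite{GFS}, \cite{St22}) and near stable solitons \cite{Lee}. In general the monotonicity of $\gl$ leaves two other possibilities. The flow might stretch out toward a noncompact soliton, or it might collapse.

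Noncompact three-dimensional solitons with $H\neq0$ do exist. Rotationally symmetric ones were constructed by Podest\`a and Raffero \cite{PR} and studied further by Womack and Cochran \cite{WC}, and cylindrical ones were constructed by Pino Carmona \cite{PC}. These works reduce (\ref{soliton}) to ordinary differential equations. Without symmetry, Streets \cite{St26} showed that a \emph{compact} three-dimensional soliton with $H\neq0$ is diffeomorphic to a spherical space form. To our knowledge no compactness criterion or uniform diameter bound was available for general solitons. Our first theorem provides both.

\begin{thm}\label{myers}
Let $(M^3,g,H,f)$ be a complete soliton. Then $\gl>0$ if and only if $M$ is compact and $H\not\equiv0$. In this case the universal cover satisfies
\begin{align*}
\diam(\til M,g)\leq\pi\sqrt{\frac{28}{3\gl}},
\end{align*}
and the first nonzero eigenvalue of $-\gD+\N_{\N f}$ is at least $3\gl/28$.
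\end{thm}

\begin{rmk}
Solitons satisfy $\Rc+\N^2f\geq0$. However, the usual Myers theorems for the Bakry-\'Emery tensor \cite{Qian}, \cite{WW} require a positive lower bound, together with either a finite synthetic dimension or control of $f$. None of this is given here. Among compact solitons with $\gl=4$, the oscillation of $f$ can be arbitrarily large and the minimum of $\Rc+\N^2f$ arbitrarily small (Example \ref{sphereex}). The theorem is false in every higher dimension (Example \ref{productex}).
\end{rmk}

It follows that solitons with fixed positive $\gl$ can degenerate only through blowup of the torsion.

\begin{thm}\label{moduli}
For every $\Lambda$, the set of complete simply connected three-dimensional solitons with $\gl=1$ and $\brs{H}\leq\Lambda$ is compact in the $C^\infty$ topology, modulo diffeomorphisms and addition of constants to $f$.
\end{thm}

The estimate behind Theorem \ref{myers} is local and tolerates errors in the soliton equation. We use this to answer the question above.

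\begin{thm}\label{nonsingular}
Let $(g_t,H_t)$ be a nonsingular solution of (\ref{flow}) on a closed three-manifold $M$, with $\gl(g_0,H_0)>0$. Then:
\begin{enumerate}
\item $\pi_1(M)$ is finite and $[H_0]\neq0$ in $H^3(M,\mathbb R)$.
\item The diameter of $g_t$ is bounded above, and its injectivity radius is bounded away from zero, uniformly in $t$.
\item Every sequence $t_i\to\infty$ has a subsequence along which $(g_{t_i},H_{t_i})$ converges in $C^\infty$, after pullback by diffeomorphisms, to a soliton on $M$ with nowhere vanishing torsion.
\end{enumerate}
\end{thm}

The obstruction in (1) has a quantitative form.

\begin{cor}\label{time}
Given $K,\gl_0>0$ there is $T_0=T_0(K,\gl_0)$ with the following property. Suppose $(g_t,H_t)$, $t\in[0,T]$, solves (\ref{flow}) on a closed three-manifold $M$, with $\brs{\Rm}+\brs{H}^2\leq K$ and $\gl(g_0,H_0)\geq\gl_0$. If $\pi_1(M)$ is infinite or $H_0$ is exact, then $T\leq T_0$.
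\end{cor}

Two problems are not settled here. We do not prove the conjecture, recorded in \cite{St26}, that the family of \cite{St19} accounts for all compact three-dimensional solitons with $H\neq0$, so the limits in Theorem \ref{nonsingular} are not identified explicitly. We also do not decide whether an immortal solution with $\gl>0$ can have unbounded curvature.

The main observation is that in dimension three the torsion drops out of the tensor
\begin{align*}
\Rc+\N^2f+\tfrac12\left(\gD f-\brs{\N f}^2\right)g,
\end{align*}
and that this tensor governs the second variation of length for the conformal metric $e^{-f}g$. The method of estimating lengths in one metric along geodesics of a conformal one is due to Fischer-Colbrie \cite{FC} and Shen and Ye \cite{SY}. It was combined with Bakry-\'Emery curvature by Catino, Mastrolia and Roncoroni \cite{CMR}, and related spectral diameter bounds appear in \cite{AX}. To exclude collapse we use the warped products of Lott \cite{Lott} and the injectivity radius estimate of Petrunin and Tuschmann \cite{PT}.

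The paper is organized as follows. In \S\ref{background} we write the equations in dimension three and state the results we quote. In \S\ref{diameter} we prove the local diameter estimate and Theorem \ref{myers}. In \S\ref{almost} we treat almost solitons and prove Theorem \ref{moduli}. Finally, \S\ref{flowsec} contains the proofs of Theorem \ref{nonsingular} and Corollary \ref{time}, followed by examples.

\section{Background on generalized Ricci flow}\label{background}

All norms are full tensor norms, and $\gD_f=\gD-\N_{\N f}$. In particular $\gD_ff=\gD f-\brs{\N f}^2$.

\subsection{The equations in dimension three}

On a three-manifold we write $H=2h\,dV$. If $M$ is not orientable, $h$ is only defined up to sign, which affects none of the estimates below. We have
\begin{align*}
\tfrac14H^2=2h^2g,\qquad\tfrac1{12}\brs{H}^2=2h^2,\qquad d^*H+i_{\N f}H=-2\,i_{\N h-h\N f}\,dV.
\end{align*}

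\begin{defn}
Given $(M^3,g,H)$ and a function $f$, let
\begin{align*}
E=\Rc+\N^2f-2h^2g,\qquad Y=\N h-h\N f=e^f\N(he^{-f}).
\end{align*}
\end{defn}

The soliton equations are $E=0$ and $Y=0$. In particular, on a soliton $h$ is locally a constant multiple of $e^f$, so $H$ vanishes everywhere or nowhere. Taking the divergence of $E=0$ gives
\begin{align*}
\tfrac12\N R+\N\gD f+2h^2\N f-\tfrac12\N\brs{\N f}^2=2\N h^2.
\end{align*}
Since $\N h^2=2h^2\N f$, this confirms that (\ref{lambda}) is constant.

\begin{lemma}\label{cancel}
Suppose $(M^3,g,H,f)$ satisfies (\ref{lambda}). Then
\begin{align}
\gD_ff=&\ \gl-4h^2-\tr E,\label{dilaton}\\
\Rc+\N^2f+\tfrac12(\gD_ff)g=&\ \tfrac{\gl}{2}g+E-\tfrac12(\tr E)g.\label{key}
\end{align}
\begin{proof}
Subtracting $\tr E=R+\gD f-6h^2$ from $\gl=R-2h^2+2\gD f-\brs{\N f}^2$ gives (\ref{dilaton}). Now insert (\ref{dilaton}) and $\Rc+\N^2f=E+2h^2g$ into the left side of (\ref{key}).
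\end{proof}
\end{lemma}

\subsection{Monotonicity and smoothing}

Let $M^3$ be closed. In terms of $w=e^{-f/2}$, equation (\ref{lambda}) reads
\begin{align}\label{schrodinger}
-4\gD w+(R-2h^2)w=\gl w.
\end{align}
Thus $\gl(g,H)$ is the lowest eigenvalue of $-4\gD+R-2h^2$. It depends continuously on $(g,H)$ in the $C^2$ topology, and
\begin{align}\label{upper}
\gl(g,H)\leq\sup_MR.
\end{align}
Normalize the corresponding function $f$ so that $d\nu=e^{-f}dV$ is a probability measure, and set
\begin{align*}
\DD(g,H)=\int_M\left(\brs{E}^2+2\brs{Y}^2\right)d\nu.
\end{align*}

\begin{thm}[\cite{OSW}, {\cite[Chapter 6]{GFS}}]\label{monotone}
Along a solution of (\ref{flow}) on a closed three-manifold,
\begin{align*}
\frac{d}{dt}\gl(g_t,H_t)=2\DD(g_t,H_t).
\end{align*}
\end{thm}

\begin{thm}[\cite{St08}, {\cite[Chapter 5]{GFS}}]\label{shi}
Suppose a solution of (\ref{flow}) on a closed three-manifold satisfies $\brs{\Rm}+\brs{H}^2\leq K$ for $t\in[0,1]$. Then for each $k\geq0$ one has $\brs{\N^k\Rm}+\brs{\N^kH}\leq C(k,K)$ at $t=1$.
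\end{thm}

This is sometimes stated with an additional bound on $\N H$. For $t\in[\frac12,1]$ that bound follows from the maximum principle applied to $t(\brs{\N H}^2+\brs{\Rm}^2)+A\brs{H}^2$, with $A=A(K)$ large.

\subsection{Riemannian tools}\label{tools}

\begin{thm}[\cite{PT}]\label{pitwo}
Given $m$ and $\delta>0$ there is $i_0(m,\delta)>0$ such that every closed simply connected Riemannian $m$-manifold with finite $\pi_2$, with $\Rc\geq\delta g$, and with sectional curvature at most $1$, has injectivity radius at least $i_0$.
\end{thm}

\begin{thm}[\cite{BQ}]\label{gap}
On a closed manifold with $\Rc+\N^2f\geq0$, the first nonzero eigenvalue of $-\gD_f$ is at least $\pi^2/\diam^2$.
\end{thm}

We will apply elliptic estimates before any injectivity radius bound is known, in the following standard way. If $\brs{\Rm}\leq K$, then $\exp_x$ is an immersion on a ball of radius $r_0(K)$ in $T_xM$, and the pulled back metric has injectivity radius $r_0$ at the origin. It therefore has harmonic coordinates of a definite size about the origin, with uniform $C^{1,\alpha}$ control \cite{JK}. The control improves to $C^{k+1,\alpha}$ when $k$ derivatives of the curvature are bounded. We call these \emph{lifted harmonic charts}.

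\section{A local diameter estimate}\label{diameter}

\subsection{Conformal geodesics}

The calculation in this subsection holds in any dimension $n\geq2$.

\begin{defn}
Given $(M^n,g)$, a smooth function $f$ and a constant $a>0$, let
\begin{align*}
Q_a=\Rc+\N^2f+a(\gD_ff)g,\qquad\hat g=e^{-2af}g.
\end{align*}
\end{defn}

\begin{lemma}\label{confricci}
Let $\gamma$ be a geodesic of $\hat g$, parametrized by $g$-arclength, with tangent $T$. If primes denote derivatives along $\gamma$, then
\begin{align*}
\Rc_{\hat g}(T,T)=Q_a(T,T)+a(f')^2+\big((n-2)a-1\big)f''.
\end{align*}
\begin{proof}
Put $\psi=-af$, so that $\hat g=e^{2\psi}g$. The geodesic equation is $\N_TT=\N\psi-\psi'T$. Hence
\begin{align*}
\psi''=&\ \N^2\psi(T,T)+\brs{\N\psi}^2-(\psi')^2,\\
f''=&\ \N^2f(T,T)-a\brs{\N f}^2+a(f')^2.
\end{align*}
The conformal change formula is
\begin{align*}
\Rc_{\hat g}=\Rc-(n-2)\left(\N^2\psi-d\psi\otimes d\psi\right)-\left(\gD\psi+(n-2)\brs{\N\psi}^2\right)g.
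\end{align*}
With the expression for $\psi''$ it gives
\begin{align*}
\Rc_{\hat g}(T,T)=\Rc(T,T)-\gD\psi-(n-2)\psi''=\Rc(T,T)+a\gD f+(n-2)af''.
\end{align*}
The expression for $f''$ gives
\begin{align*}
\Rc(T,T)+a\gD f=Q_a(T,T)-\N^2f(T,T)+a\brs{\N f}^2=Q_a(T,T)-f''+a(f')^2.
\end{align*}
The last two equations prove the claim.
\end{proof}
\end{lemma}

\begin{prop}\label{local}
Let $(M^n,g)$ be complete, $f\in C^\infty(M)$, $\kappa>0$ and $0<a<\frac4{n-1}$. Set
\begin{align*}
C_{n,a}=n-1+\frac{\big(2-(n-3)a\big)^2}{a\big(4-(n-1)a\big)},\qquad D=\pi\sqrt{\frac{C_{n,a}}{\kappa}}.
\end{align*}
If $Q_a\geq\kappa g$ on a ball $B_g(p,L)$ with $L>D$, then every point of $M$ is within $g$-distance $D$ of $p$.
\begin{proof}
Suppose not. Then for some $r\in(D,L)$ the closed set $Z=\{x:d_g(p,x)\geq r\}$ is nonempty. The metric $\hat g$ need not be complete, so choose a complete metric on $M$ which equals $\hat g$ on a neighborhood of the compact set $\overline{B_g(p,r)}$. Let $\gamma$ be a shortest path from $p$ to $Z$ in this metric. It meets $Z$ only at its endpoint. Hence it lies in $\overline{B_g(p,r)}$, is a geodesic of $\hat g$, and has nonnegative second variation with fixed endpoints. Parametrize it by $g$-arclength $s\in[0,\ell]$, where $\ell\geq r$.

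The $\hat g$-arclength element is $e^{-af}ds$, and the $\hat g$-unit tangent is $e^{af}T$. Summing the index form over a $\hat g$-parallel orthonormal frame normal to $\gamma$, we obtain
\begin{align*}
\int_0^\ell e^{af}\left[(n-1)(\varphi')^2-\Rc_{\hat g}(T,T)\varphi^2\right]ds\geq0
\end{align*}
for all $\varphi$ vanishing at the endpoints. Substitute $\varphi=e^{-af/2}\zeta$ and use Lemma \ref{confricci}. This gives
\begin{align*}
\kappa\int_0^\ell\zeta^2ds\leq&\ \int_0^\ell\left[(n-1)\left(\zeta'-\tfrac a2f'\zeta\right)^2-a(f')^2\zeta^2-\big((n-2)a-1\big)f''\zeta^2\right]ds\\
=&\ \int_0^\ell\left[(n-1)(\zeta')^2+\big((n-3)a-2\big)f'\zeta\zeta'-a\left(1-\tfrac{(n-1)a}4\right)(f'\zeta)^2\right]ds,
\end{align*}
where we integrated the term containing $f''$ by parts. The coefficient of $(f'\zeta)^2$ is negative. Completing the square in $f'\zeta$ bounds the last integrand by $C_{n,a}(\zeta')^2$. The choice $\zeta=\sin(\pi s/\ell)$ now yields $\kappa\leq C_{n,a}\pi^2/\ell^2$. Thus $\ell\leq D$, contradicting $\ell\geq r>D$.
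\end{proof}
\end{prop}

\begin{rmk}
We only use the case $n=3$, $a=\frac12$, in which $C_{3,1/2}=\frac{14}3$. In this case Lemma \ref{confricci} is equivalent to
\begin{align*}
\Rc_{\hat g}+\hat\N^2F-3\,dF\otimes dF=Q_{1/2},\qquad F=\tfrac12f.
\end{align*}
The left side is a Bakry-\'Emery tensor of finite synthetic dimension $\frac{10}3$. This explains why no bound on $f$ is needed.
\end{rmk}

\subsection{Complete solitons}

\begin{proof}[Proof of Theorem \ref{myers}]
If $M$ is compact, then integrating (\ref{dilaton}) with $E=0$ against $e^{-f}dV$ gives
\begin{align}\label{average}
\gl\int_Me^{-f}dV=4\int_Mh^2e^{-f}dV.
\end{align}
So for compact solitons $\gl>0$ is equivalent to $H\not\equiv0$.

Now let $M$ be complete with $\gl>0$, and lift the soliton to $\til M$. By (\ref{key}) we have $Q_{1/2}=\frac\gl2g$ everywhere. Proposition \ref{local} applies at every point with $\kappa=\frac\gl2$ and gives the diameter bound. In particular $\til M$ and $M$ are compact, and $H\not\equiv0$ by (\ref{average}). Since $\Rc+\N^2f=2h^2g\geq0$, the eigenvalue bound follows from Theorem \ref{gap}.
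\end{proof}

\section{Almost solitons}\label{almost}

\subsection{Diameter and volume bounds}

We first extend Theorem \ref{pitwo} to the weighted setting.

\begin{lemma}\label{volume}
Given $A,\delta>0$ there is $v>0$ such that the following holds. If $(N^3,g)$ is closed and simply connected, and
\begin{align*}
\brs{\Rm}+\brs{\N f}+\brs{\N^2f}\leq A,\qquad\diam N\leq A,\qquad\Rc+\N^2f\geq\delta g,
\end{align*}
then $\Vol(N)\geq v$.
\begin{proof}
After adding a constant to $f$ we may assume $\brs{f}\leq A^2$. Fix an integer $q\geq\max\{3,2A^2/\delta\}$. For $\sigma>0$ consider on $N\times S^q$ the metric
\begin{align*}
\bar g=g+\rho^2g_{S^q},\qquad\rho=\sigma e^{-f/q}.
\end{align*}
Its Ricci tensor has no mixed terms. On $TN$ it equals
\begin{align*}
\Rc-q\frac{\N^2\rho}\rho=\Rc+\N^2f-\frac1qdf\otimes df\geq\frac\delta2g.
\end{align*}
On unit vectors tangent to $S^q$ it equals
\begin{align*}
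\frac{q-1}{\rho^2}-\frac{\gD\rho}\rho-(q-1)\frac{\brs{\N\rho}^2}{\rho^2}.
\end{align*}
The last two terms are bounded independently of $\sigma$. We may therefore fix $\sigma=\sigma(A,\delta)$ so small that $\Rc_{\bar g}\geq\frac\delta2\bar g$. With this choice the sectional curvature of $\bar g$ is bounded in terms of $A$ and $\delta$.

By the Hurewicz theorem and Poincar\'e duality, $\pi_2(N)\cong H_2(N)\cong H^1(N)=0$. Hence $N\times S^q$ is simply connected with trivial $\pi_2$. Theorem \ref{pitwo}, applied to a fixed multiple of $\bar g$, bounds the injectivity radius of $\bar g$ from below, and hence also its volume. Since
\begin{align*}
\Vol(\bar g)=\Vol(S^q)\int_N\rho^q\,dV\leq C(A,\delta)\Vol(N),
\end{align*}
the lemma follows.
\end{proof}
\end{lemma}

The next proposition assumes no bound on the diameter or volume of $M$.

\begin{prop}\label{almostprop}
Given $K,\gl_0>0$ there are $\eps,D_0,v>0$ with the following property. Suppose $(M^3,g,H)$ is closed and
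\begin{align*}
\sum_{k=0}^3\left(\brs{\N^k\Rm}+\brs{\N^kH}\right)\leq K,\qquad\gl(g,H)\geq\gl_0,\qquad\DD(g,H)\leq\eps.
\end{align*}
Then $H$ vanishes nowhere, $\diam\til M\leq2D_0$, and $\Vol(\til M)\geq v$. In particular $\pi_1(M)$ is finite and $[H]\neq0$.
\begin{proof}
Put $D_0=\pi\sqrt{56/(3\gl_0)}$ and $L=D_0+1$. Below, $c$ and $C$ denote positive constants depending only on $K$ and $\gl_0$.

\emph{Step 1: bounds for $f$.} By (\ref{upper}) we have $0<\gl\leq C$. Apply the Harnack inequality and the Schauder estimates to the positive solution $w$ of (\ref{schrodinger}) in lifted harmonic charts. This gives $\brs{\N^kw}\leq Cw$ for $k\leq3$, and so
\begin{align}\label{fbounds}
\brs{\N f}+\brs{\N^2f}+\brs{\N^3f}\leq C.
\end{align}
Consequently the function $\eta=(\brs{E}^2+2\brs{Y}^2)^{1/2}$ is bounded by $C$ and is $C$-Lipschitz.

\emph{Step 2: a ball on which $\eta$ is small.} Write $B_x=B(x,L+1)$. If $y\in B_x$, then $B_x\subset B(y,2L+2)$. The Bishop-Gromov inequality and (\ref{fbounds}) therefore give
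\begin{align}\label{doubling}
\nu(B(y,r))\geq c\,r^3\,\nu(B_x)\qquad\text{for }y\in B_x,\ 0<r\leq1.
\end{align}
Exchanging the roles of $x$ and $y$ and taking $r=1$ shows that $\nu(B_x)\geq c\,\nu(B_y)$ whenever $x\in B_y$. By Fubini's theorem,
\begin{align*}
\int_M\left(\frac1{\nu(B_x)}\int_{B_x}\eta^2d\nu\right)d\nu(x)=\int_M\eta^2(y)\left(\int_{B_y}\frac{d\nu(x)}{\nu(B_x)}\right)d\nu(y)\leq C\eps.
\end{align*}
As $\nu$ is a probability measure, some $p\in M$ satisfies $\int_{B_p}\eta^2d\nu\leq C\eps\,\nu(B_p)$.

Let $y\in B(p,L)$ with $\eta(y)>0$. By Step 1 we have $\eta\geq\frac12\eta(y)$ on a ball $B(y,r)$ with $r=c\,\eta(y)\leq1$, and this ball lies in $B_p$. Then (\ref{doubling}) gives $c\,\eta(y)^5\leq C\eps$. Hence
\begin{align}\label{small}
\eta\leq C\eps^{1/5}\qquad\text{on }B(p,L).
\end{align}

\emph{Step 3: the diameter.} For $\eps$ small, (\ref{key}) and (\ref{small}) imply $Q_{1/2}\geq\frac{\gl_0}4g$ on $B(p,L)$. If $\til p\in\til M$ is a lift of $p$, the same inequality holds on $B(\til p,L)$, since this ball projects into $B(p,L)$. By Proposition \ref{local}, every point of $\til M$ lies within distance $D_0$ of $\til p$. Thus $\diam\til M\leq2D_0$ and $\pi_1(M)$ is finite. Moreover (\ref{small}) holds on all of $M$, and by (\ref{fbounds}) the oscillation of $f$ is at most $C$.

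\emph{Step 4: the torsion.} Integrating (\ref{dilaton}) gives, for $\eps$ small,
\begin{align*}
4\int_Mh^2d\nu=\gl-\int_M\tr E\,d\nu\geq\frac{\gl_0}2.
\end{align*}
So there is $x_0\in\til M$ with $h^2(x_0)\geq\gl_0/8$. On $\til M$ we have
\begin{align*}
\brs{\N\big(he^{f(x_0)-f}\big)}=e^{f(x_0)-f}\brs{Y}\leq C\eps^{1/5}.
\end{align*}
Integrate this from $x_0$, using the bounds on the diameter and on the oscillation of $f$. For $\eps$ small we find $\brs{h}\geq c$ everywhere. Thus $H$ is a volume form on $M$, and $[H]\neq0$.

\emph{Step 5: the volume.} After decreasing $\eps$ once more, we have $\Rc+\N^2f=2h^2g+E\geq cg$. Lemma \ref{volume} now applies to $\til M$.
\end{proof}
\end{prop}

\subsection{The moduli space}

\begin{lemma}\label{gradient}
A compact three-dimensional soliton satisfies $\brs{\N f}^2\leq26\sup_Mh^2$.
\begin{proof}
Put $s=\brs{\N f}^2$. By (\ref{dilaton}) and $\N h=h\N f$ we have $\N\gD_ff=-8h^2\N f$ and $\gD f=\gl-4h^2+s$. The weighted Bochner formula gives
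\begin{align*}
\tfrac12\gD_fs=\brs{\N^2f}^2+2h^2s-8h^2s\geq\tfrac13\left(\gl-4h^2+s\right)^2-6h^2s.
\end{align*}
Recall from (\ref{average}) that $\gl\geq0$. So at a maximum point of $s$, either $s\leq4h^2$ or $(s-4h^2)^2\leq18h^2s$. In both cases $s\leq26h^2$ at that point.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{moduli}]
Consider a soliton as in the statement. By Theorem \ref{myers} it is compact with bounded diameter, and $H\not\equiv0$. Choose the orientation and the additive constant in $f$ so that $h=e^f$. By (\ref{average}) there is a point at which $h^2=\frac14$. Lemma \ref{gradient} then gives $\brs{f}+\brs{\N f}\leq C(\Lambda)$.

Let $g'=e^{-2f}g$. The conformal change formulas and (\ref{dilaton}) give
\begin{align}\label{einstein}
\Rc_{g'}=df\otimes df+\left(e^{2f}-2e^{4f}\right)g',\qquad\gD_{g'}f=e^{2f}-4e^{4f}.
\end{align}
Thus $g'$ has bounded Ricci curvature, and in dimension three this bounds the full curvature. In lifted harmonic charts for $g'$, the metric is bounded in $C^{1,\alpha}$ and (\ref{einstein}) is an elliptic system. The second equation bounds $f$ in $C^{2,\alpha}$, and the first then bounds $g'$ in $C^{3,\alpha}$. Iterating, we bound all derivatives of $f$ and $g'$. Hence all covariant derivatives of $f$, $H$ and $\Rm_g$ are bounded in terms of $\Lambda$.

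Since $e^{-f/2}$ is a positive solution of (\ref{schrodinger}), we have $\gl(g,H)=1$ and $\DD(g,H)=0$. Proposition \ref{almostprop} gives a lower bound for the volume. By the Cheeger-Gromov compactness theorem, any sequence of such solitons subconverges smoothly modulo diffeomorphisms. The limit is again a simply connected soliton with $\gl=1$ and $\brs{H}\leq\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{nonsingular}}\label{flowsec}

\subsection{Convergence of nonsingular solutions}

\begin{lemma}\label{torsion}
If a solution of (\ref{flow}) on a closed three-manifold satisfies $R\leq R_0$, then
\begin{align*}
h^2\leq\max\left\{\sup_Mh^2(\cdot,0),\ \frac{R_0}6\right\}.
\end{align*}
\begin{proof}
From (\ref{flow}) we have $\partial_t(h\,dV)=(\gD h)\,dV$ and $\partial_tdV=(6h^2-R)\,dV$. Therefore
\begin{align*}
\left(\dt-\gD\right)h^2=-2\brs{\N h}^2+2\left(R-6h^2\right)h^2,
\end{align*}
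and the maximum principle applies.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{nonsingular}]
By Lemma \ref{torsion} and Theorem \ref{shi}, the tensors $\Rm$ and $H$ and each of their covariant derivatives are bounded uniformly for $t\geq1$. Let $\eps$ be the constant of Proposition \ref{almostprop} for these bounds and $\gl_0=\gl(g_0,H_0)$.

By Theorem \ref{monotone} and (\ref{upper}), $\gl(g_t,H_t)$ increases to a finite limit $\gl_\infty\geq\gl_0$, and
\begin{align*}
\lim_{t\to\infty}\int_t^{t+1}\DD(g_s,H_s)\,ds=0.
\end{align*}
So for every large $t$ there is $t'\in[t,t+1]$ with $\DD(g_{t'},H_{t'})\leq\eps$. Proposition \ref{almostprop} shows that $\pi_1(M)$ is finite and $[H_{t'}]\neq0$. The flow preserves $[H]$, which proves (1). The proposition also gives
\begin{align*}
\diam(M,g_{t'})\leq2D_0,\qquad\Vol(M,g_{t'})\geq\frac v{\brs{\pi_1(M)}}.
\end{align*}
Since $\partial_tg$ is bounded, $g_t$ and $g_{t'}$ are uniformly equivalent. Hence the diameter of $g_t$ is bounded above and its volume is bounded below, for all $t$. Cheeger's lemma then bounds the injectivity radius, proving (2).

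Let $t_i\to\infty$. By (2) and the derivative bounds, after passing to a subsequence there are diffeomorphisms $\phi_i$ of $M$ such that $\phi_i^*(g_{t_i},H_{t_i})$ converges smoothly. By the derivative bounds, equation (\ref{flow}) and the Arzel\`a-Ascoli theorem, a further subsequence of the flows $\phi_i^*(g_{t_i+t},H_{t_i+t})$ converges smoothly on $M\times[0,1]$ to a solution $(g^\infty_t,H^\infty_t)$ of (\ref{flow}). Continuity of $\gl$ gives $\gl(g^\infty_t,H^\infty_t)\equiv\gl_\infty$, so $\DD(g^\infty_t,H^\infty_t)\equiv0$ by Theorem \ref{monotone}. Thus $(g^\infty_0,H^\infty_0)$ is a soliton with $\gl=\gl_\infty>0$. By (\ref{average}) its torsion is nonzero, and hence vanishes nowhere. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{time}]
We may assume $T>1$. Theorem \ref{shi} supplies the derivative bounds of Proposition \ref{almostprop} on $[1,T]$, with a constant depending only on $K$, and Theorem \ref{monotone} gives $\gl\geq\gl_0$. The conclusion of the proposition fails by hypothesis. Therefore $\DD(g_t,H_t)>\eps(K,\gl_0)$ for all $t\in[1,T]$, and
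\begin{align*}
2\eps(T-1)\leq\gl(g_T,H_T)\leq\sup_MR_{g_T}\leq CK,
\end{align*}
with $C$ universal.
\end{proof}

\subsection{Examples}

The first two examples are known from string theory, where they are obtained from the round sphere and from flat space by combining T-dualities with linear changes of the torus coordinates. Both have the form
\begin{align*}
g=dr^2+A(r)^2d\theta_1^2+B(r)^2d\theta_2^2,\qquad h=e^f=\frac1{u(r)}.
\end{align*}
For such data the soliton equations reduce to
\begin{align}\label{ode}
-\gD_f\log A=-\gD_f\log B=-\frac{A''}A-\frac{B''}B+f''=\frac2{u^2}.
\end{align}

\begin{ex}[cf. \cite{HS}, \cite{GK}]\label{sphereex}
Fix $\alpha>0$. For $r\in[0,\frac\pi2]$ and $\theta_1,\theta_2\in\mathbb R/2\pi\mathbb Z$, let
\begin{align*}
u=\alpha^{-1}\cos^2r+\alpha\sin^2r,\qquad A^2=\frac{\sin^2r}{\alpha u},\qquad B^2=\frac{\alpha\cos^2r}u.
\end{align*}
This defines a smooth metric on $S^3$, which is round when $\alpha=1$. On functions of $r$ we have $\gD_f=\partial_r^2+2\cot(2r)\partial_r$, and
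\begin{align*}
(u')^2=-4u^2+4\left(\alpha+\alpha^{-1}\right)u-4,\qquad\gD_f\log u=\frac4{u^2}-4.
\end{align*}
From these one checks (\ref{ode}), and (\ref{dilaton}) gives $\gl=4$. The function $h$ takes all values between $\alpha^{-1}$ and $\alpha$. Letting $\alpha\to\infty$ shows that the bound on $H$ cannot be dropped from Theorem \ref{moduli}. It also shows that Theorem \ref{myers} covers solitons for which $f$ has arbitrarily large oscillation. For $\gl=4$ our diameter bound is $\pi\sqrt{7/3}\approx1.53\pi$, while the round sphere has diameter $\pi$.
\end{ex}

\begin{ex}[cf. \cite{RT}]
On $\mathbb R^2\times\mathbb R$, with polar coordinates $(r,\theta_1)$ on the first factor, let
\begin{align*}
u=1+r^2,\qquad A^2=\frac{r^2}u,\qquad B^2=\frac1u.
\end{align*}
Here $\gD_f=\partial_r^2+r^{-1}\partial_r$ on functions of $r$, and $\gD_f\log u=4u^{-2}$. Equation (\ref{ode}) holds, and (\ref{dilaton}) gives $\gl=0$. This is a complete noncompact soliton with $\Rc+\N^2f>0$. Thus $\gl>0$ cannot be weakened to $\gl\geq0$ in Theorem \ref{myers}, even when $H$ vanishes nowhere.
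\end{ex}

\begin{ex}\label{productex}
The product of the round soliton on $S^3$ with flat $\mathbb R^{n-3}$ is a complete noncompact soliton with $\gl=4$ for every $n\geq4$. Its quotients $S^3\times T^{n-3}$ are stationary solutions of (\ref{flow}) with $\gl=4$, infinite fundamental group, and arbitrarily large diameter. Hence Theorem \ref{myers}, part (1) of Theorem \ref{nonsingular}, and Corollary \ref{time} all fail in dimensions $n\geq4$.
\end{ex}

\end{document}
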